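# The cascades route to chaos in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sander and Yorke proved that a generic family of one- or two-dimensional maps passes through infinitely many period-doubling cascades on its way to chaos, provided the chaotic map has only finitely many attracting and repelling orbits. We remove both the restriction on dimension and the finiteness hypothesis for maps that contract two-dimensional areas. The maps need not be invertible. Any change in topological entropy forces infinitely many cascades of attractors. The number of cascades passing through an orbit of period at most $N$ grows exponentially, at a rate no smaller than the largest entropy in the family. This rate is optimal, and the conclusion can fail if areas are allowed to grow at any fixed exponential rate, however small.

---

As $\mu$ grows, the attracting orbit of the logistic map $\mu x(1-x)$ doubles its period again and again. The same happens in each of the infinitely many windows that follow. Myrberg found these cascades, May made them widely known, and Feigenbaum discovered their scaling [1]. Yorke and Alligood, and then Franks, showed that they accompany the formation of a horseshoe [2].

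Sander and Yorke [3,4] proved that in dimensions one and two, infinitely many cascades separate a parameter without chaos from a chaotic one. They assume that the chaotic map has finitely many periodic attractors, and in the plane finitely many repellers. Their extension to higher dimensions [5] assumes that all but finitely many periodic orbits have the same unstable dimension; see also [6]. Such hypotheses are rarely verifiable, and they can fail for area-contracting maps in every dimension above one [7]. Without them, a path of periodic orbits that starts at a saddle may end at a coexisting attractor and produce no cascade. Results of a different kind, on the doubling of periods at the boundary of chaos, are known for interval maps and for mildly dissipative diffeomorphisms of the disc [8].

In this paper we assume nothing about the number of attractors. We use instead an inequality on the derivative, which makes sense in any dimension.

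**Regular orbits lie on paths.** We use the terminology of [3–5]. A periodic orbit is a **flip** orbit if an odd number of its eigenvalues are less than $-1$ and none equals $-1$. Otherwise it is **regular**. A family is **generic** if each nonhyperbolic periodic orbit undergoes a nondegenerate saddle-node, period-doubling, or nonresonant Hopf bifurcation. A **cascade** is a half-open arc of regular orbits along which the period tends to infinity, taking the values $k,2k,4k,\dots$ for some $k$.

We use the following facts ([4], Theorem 1; [5], Proposition 1 and Theorem 2). The regular orbits of a generic family form a one-manifold, along which the period is locally bounded. Follow it from a hyperbolic orbit at a parameter $\mu_0$ toward another parameter $\mu'$, and suppose the path stays in a compact set. Then it reaches $\mu'$, returns to $\mu_0$, or is a cascade. If it returns at a hyperbolic orbit, the unstable dimensions at its two ends have opposite parity.

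**Assumptions.** *Let $J$ be a compact interval and $M\subset\mathbb R^d$ a compact set. Let $F(\mu,x)=f_\mu(x)$ be $C^\infty$ near $J\times M$, with generic bifurcations in $J\times M$. Write $M_\mu$ for the set of points lying on a two-sided orbit of $f_\mu$ in $M$. For each $\mu\in J$ we assume:*

- *$M_\mu$ lies in the interior of $M$.*
- *$f_\mu$ is **area-contracting** on $M_\mu$: there are $C$ and $b<1$ such that $\|\Lambda^2Df_\mu^n(x)\|\le Cb^n$ for all $x\in M_\mu$ and $n\ge0$.*

The first condition holds for a trapping region, but it also allows transient chaos. The second bounds the product of the two largest singular values of $Df_\mu^n$. It is automatic when $d=1$, and it holds for the period maps of the damped pendulum and Duffing equations. In any dimension, it holds for the period map of a forced differential equation if the two largest eigenvalues of the symmetrized Jacobian always have negative sum.

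Maps of manifolds are included: embed the manifold and precompose with a tubular retraction, which only adds zero eigenvalues. In the same way we may assume $d\ge2$.

**The cascades route to chaos in every dimension.** Let $h(\mu)$ be the topological entropy of $f_\mu$ on $M_\mu$. Let $\mathrm{Casc}(N)$ be the largest number of pairwise disjoint cascades in $J\times M$ that each contain an orbit of period at most $N$.

**Cascade Growth Theorem.** *If $h$ is not constant on $J$, then*
$$\liminf_{N\to\infty}\frac1N\log \mathrm{Casc}(N)\ \ge\ \max_{\mu\in J}h(\mu)>0 .$$
*The cascades can be chosen to contain attracting orbits of each of their periods.*

As in [3], there is **no chaos** at $\mu$ if $M$ contains only finitely many regular orbits of $f_\mu$. Two cascades are **paired** if they are the two ends of one path.

**Route to Chaos Theorem in Every Dimension.** *Let $\mu_1<\mu_2$ lie in $J$. If there is no chaos at $\mu_1$ and $h(\mu_2)>0$, then there are infinitely many cascades between $\mu_1$ and $\mu_2$. If there is also no chaos at some $\mu_3>\mu_2$ in $J$, then there are infinitely many pairs of cascades between $\mu_1$ and $\mu_3$.*

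Thus one transverse homoclinic orbit at $\mu_2$ is enough, whatever attractors coexist with it. The first theorem also applies when the whole family is chaotic. Its rate cannot be improved: the quadratic family has maximal entropy $\log2$ and about $2^k/2k$ cascades of stem period $k$ [3].

Area contraction cannot be dropped, even in the plane. For $z\in\mathbb C$ with $|z|\le4$ and for $1\le\mu\le3$, let
$$f_\mu(z)=\frac{\mu z^2}{1+|z|^2}.$$
For $\mu<2$ every orbit tends to $0$. For $\mu\ge2$ the other periodic orbits lie on the circles whose radii solve $\mu r=1+r^2$, where the angle is doubled. Their eigenvalues are $2^n$ and $(2/(1+r^2))^n$. The only bifurcations are nondegenerate saddle-nodes at $\mu=2$. So entropy appears with no period doubling at all.

Now permute $k$ disjoint discs cyclically, applying $f_\mu$ once per cycle. For large $k$ this gives counterexamples satisfying the area bound with any prescribed $b>1$.

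Our theorems do not contain the cases of [3] in which areas expand, or in which there are infinitely many regular orbits but zero entropy.

The proof follows the crossings of an unstable curve with a stable hypersurface. We show that entropy cannot fall unless a crossing disappears, and that a disappearing crossing produces cascades. The difficulty is that a crossing might slide off to infinity inside the hypersurface. Related difficulties are handled by the hypothesis of mild dissipation for discs and of moderate dissipation for complex Hénon maps [9]. Lemmas 3–5 exclude sliding using area contraction alone.

**Smooth maps split into few simple pieces.** After a cutoff, we may assume that $F$ is globally defined and compactly supported, with $\|Df_\mu\|\le L$ for some $L\geq2$. Let $\|\varphi\|_r$ be the largest supremum norm of the derivatives of $\varphi$ of orders $1,\dots,r$. A **chart** is a map $\varphi:[0,1]^d\to\mathbb R^d$ with $\|\varphi\|_r\le1$. We use three results of Yomdin. In the first two, $C$ depends only on $r$ and $d$.

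(Y1) [10] Let $\Phi:[0,1]^d\to\mathbb R^d$ satisfy $\|\Phi\|_r\le K$, with $K\ge1$. The preimage of any unit ball is covered by the images of at most $CK^{d/r}$ charts $\tau:[0,1]^d\to[0,1]^d$ for which $\Phi\circ\tau$ is a chart.

(Y2) [11] Let $\varphi$ be a chart and $0<\rho\le1$. Consider the set where the ordered singular values of $D\varphi$ are at most $\lambda_1\ge\dots\ge\lambda_d$. Its image is covered by at most $C\rho^{-d/r}\sum_{j=0}^d\lambda_1\cdots\lambda_j\,\rho^{-j}$ balls of radius $\rho$.

(Y3) [10] Let $X$ be a compact invariant set of a $C^\infty$ map $f$, let $\sigma$ be a $C^\infty$ arc, and let $\delta,\varepsilon>0$. For large $n$, the set $\sigma^{-1}(X)$ is covered by at most $e^{(h_{\rm top}(f|X)+\delta)n}$ intervals whose images under $f^n\circ\sigma$ have diameter less than $\varepsilon$.

For a $C^\infty$ map, entropy is also an upper semicontinuous function of the invariant measure [12]. Apply this to $(\mu,x)\mapsto(\mu,f_\mu(x))$. It follows that $h$ is upper semicontinuous, and that each $M_\mu$ carries an ergodic measure of entropy $h(\mu)$.

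We write $h(\nu)$ and $\lambda(\nu)$ for the entropy and largest Lyapunov exponent of an ergodic measure $\nu$. If $h(\nu)>0$, area contraction and Ruelle's inequality give $\lambda(\nu)\ge h(\nu)$, and all other exponents are negative.

**Positive entropy gives a box with many returns.** A **box** is an affine copy of $B=[-1,1]\times D$, where $D$ is the closed unit ball of $\mathbb R^{d-1}$. We use coordinates $(u,s)$ and the norm $\max(|u|,|s|)$.

We describe returns in the usual implicit form [13]. A **branch** of time $n$ is a smooth map $(U,S):B\to\operatorname{int}B$, with derivative of norm less than $1/4$, such that
$$f^n\big(U(u',s),s\big)=\big(u',S(u',s)\big).$$
Necessarily $\partial_{u'}U\ne0$. The points $(U(u',s),s)$ therefore fill a **strip** between two graphs over $D$. By the implicit function theorem, branches persist under small changes of $\mu$, and two branches of the same time either coincide or have disjoint strips.

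A word $W$ of $k$ branches, read in order of time, is again a branch. It satisfies $|\partial_{u'}U_W|,\ \|\partial_sS_W\|\le4^{-k}$. Two orbits that follow $W$ are within $2\cdot4^{-\min(j,k-j)}$ at their $j$-th return.

Let $0$ and $1$ be distinct branches of the same time $n_0$. They define a horseshoe for $f^{n_0}$. The standard graph transform gives the following, without using invertibility.

- Each $\omega\in\{0,1\}^{\mathbb Z}$ codes one orbit. We write $x(\omega)$ for its point at time zero, and $p=x(\dots000\dots)$.
- The points with future $a=a_0a_1\dots$ form a **leaf** $\mathcal L_a=\{u=\ell_a(s)\}$, whose iterates have diameters tending to zero. The points with past $\dots000$ form a curve $\Gamma=\{s=\gamma(u)\}$.
- The functions $\ell_a$ and $\gamma$ are $C^\infty$ and depend continuously on $(a,\mu)$. Each derivative of $\ell_a$ is bounded uniformly in $a$.
- If $W$ begins with $a_0\dots a_{l-1}$ and ends with $0^l$, then $U_W\to\ell_a(s)$ and $S_W\to\gamma(u')$ in $C^1$ as $l\to\infty$, uniformly in the rest of $W$.

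If $a$ and $a'$ have a longest common prefix $W$ of length $k$, then $|\ell_a-\ell_{a'}|$ is comparable to $|\partial_{u'}U_W|$. Bounded distortion gives
$$\inf|\ell_a-\ell_{a'}|\ge C^{-1}L^{-n_0k},\qquad \sup|\ell_a-\ell_{a'}|\le C\inf|\ell_a-\ell_{a'}|. \tag{1}$$

The next lemma is Katok's construction [14]. We include the argument because we allow critical points and need one box for all $\delta$.

**Lemma 1.** *Let $f$ be area-contracting on a compact set $X=f(X)$, and let $\mathcal N$ be a neighborhood of $X$. Let $\nu$ be ergodic on $X$ with $h(\nu)>0$. There is a box $B$ such that, for every $\delta>0$ and for arbitrarily large $n$, there are at least $e^{(h(\nu)-\delta)n}$ distinct branches of time $n$ with these properties. Each strip has width at least $e^{-(\lambda(\nu)+\delta)n}$. Its interior meets $X$ in the interior of $\frac12B$. The strip and its first $n$ images lie in $\mathcal N$.*

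*Proof.* Over the natural extension of $\nu$ there is an invariant Oseledets splitting $E^u\oplus E^s$ with $\dim E^u=1$; the matrices need not be invertible [15]. For small $\chi>0$, use the squared norms $\sum_{k\ge0}e^{2\chi k}|Df^kv|^2$ on $E^s$ and $\sum_{k\ge0}e^{2\chi k}|Df^{-k}v|^2$ on $E^u$.

Consider the distortions of these two norms and the sine of the angle between $E^u$ and $E^s$. Since $\|Df\|\le L$ and $\log\|Df|E^u\|$ is integrable, the one-step increments of their logarithms are bounded on one side by integrable functions. All three quantities therefore vary subexponentially along orbits.

Hence there are affine coordinates along almost every orbit in which the $k$-th step is
$$(u,s)\mapsto(\alpha_ku,A_ks)+N_k(u,s),\qquad |\alpha_k|\ge e^\chi,\quad\|A_k\|\le e^{-\chi},\quad N_k(0)=0.$$
There is a compact set $P$ of positive measure on which these coordinates are continuous and the following holds. For segments of length $n$ with both ends in $P$, we have $\prod_{k<n}|\alpha_k|=e^{(\lambda(\nu)+o(1))n}$ uniformly, and $\|DN_k(z)\|\le Ce^{\chi m_k/4}|z|$, where $m_k=\min(k,n-k)$.

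Prescribe $(u_n,s_0)$ of norm at most $2\rho$, and solve for the $u_k$ backward and the $s_k$ forward. For small $\rho$ this is a contraction in the norm $\max_ke^{\chi m_k/2}|(u_k,s_k)|$. The solution has size $O(\rho e^{-\chi m_k/2})$. After rescaling by $\rho$, the map $(u_n,s_0)\mapsto(u_0,s_n)$ has $C^1$ norm $O(\rho+e^{-\chi n})$. The errors $\|DN_k\|$ along a solution have bounded sum, so $\|Df^n\|\le C\prod|\alpha_k|$ there.

Let $B$ be the box of size $\rho$ at a point in the support of the measure restricted to $P$. Let $P'$ be a small neighborhood of that point in $P$. Every long segment with both ends in $P'$ then gives a branch with the stated properties, whose strip contains the initial point.

For infinitely many $n$, the set $P'\cap f^{-n}P'$ has measure above a fixed positive constant. By Katok's entropy formula [14], for small $\varepsilon$ its projection contains $e^{(h(\nu)-\delta/2)n}$ points that are $(n,\varepsilon)$-separated. Orbits in one strip are $\varepsilon$-close except during a bounded number of steps at each end. Each strip therefore contains a bounded number of these points. ∎

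The next lemma is a version of the dynamical Sard theorem of Buzzi, Crovisier and Sarig [16]. It lets us avoid any genericity assumption on homoclinic intersections.

**Lemma 2.** *Let $\sigma$ be a $C^\infty$ arc. For almost every $a$ in the uniform Bernoulli measure, $\sigma$ is transverse to $\mathcal L_a$ in $\operatorname{int}B$.*

*Proof.* It suffices to work on a compact interval mapped into $\operatorname{int}B$. Put $\phi_a=\sigma^u-\ell_a\circ\sigma^s$, and fix $r$ with $L^{2n_0/r}\le2$.

Suppose $\phi_a$ vanishes to order at least $r$ at $t$, and $\phi_{a'}(t')=0$. Then $\inf|\ell_a-\ell_{a'}|\le C|t-t'|^r$. By (1), $a'$ lies in a cylinder about $a$ of measure $O(|t-t'|^2)$. Cover the domain by $O(1/\eta)$ intervals of length $\eta$ and let $\eta\to0$. The leaves with a contact of order at least $r$ form a null set.

For $2\le j<r$, we claim that the points of contact of order exactly $j$ are isolated, and hence countable. Otherwise take such points $t'\to t$, on leaves $a'$ and $a$, and put $\eta=|t-t'|$. By (1), $\sup|\ell_a-\ell_{a'}|\le C\eta^2$. Interpolation with the bounds on higher derivatives gives $\|\ell_a-\ell_{a'}\|_{C^j}\le C\eta^{3/2}$. Since $\phi_{a'}^{(j-1)}(t')=0$, we get $|\phi_a^{(j-1)}(t')|\le C\eta^{3/2}$. This is impossible, because $\phi_a^{(j-1)}$ has a simple zero at $t$. ∎

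**Area contraction limits dimension.** We need an estimate of Douady–Oesterlé type [17] that involves entropy. The idea of discarding the times at which nothing has expanded comes from work on neutral blocks for surface diffeomorphisms [18].

**Lemma 3.** *Let $f$ be area-contracting on a compact set $X=f(X)$, and let $0<t\le1$. Suppose $h(\nu)\le t\lambda(\nu)$ for every ergodic $\nu$ on $X$ of positive entropy. Then the upper box dimension of $X$ is less than $1+t$.*

*Proof. Step 1: ellipsoids.* Enlarge $b<1$ so that $\|\Lambda^2Df^m\|\le b^m$ on $X$ for all large $m$. Put
$$g=f^m,\qquad A=2Dg,\qquad\beta=2b^{m/2},\qquad\theta=2^d\beta,$$
with $m$ so large that $\theta<1$. Let $Y$ be the compact space of pairs $(y,\Pi)$, where $y\in X$ and $\Pi$ is a symmetric matrix with $0\le\Pi\le\mathrm{Id}$. With $T=A(y)\Pi A(y)^\top$, define the Riccati recursion
$$G(y,\Pi)=\big(gy,\ T(\mathrm{Id}+T)^{-1}\big),\qquad c(y,\Pi)=\tfrac12\log\det(\mathrm{Id}+T).$$
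Let $q_1\ge\dots\ge q_d$ be the square roots of the eigenvalues of $\Pi$, and let $q_j'$ be those of the new matrix. We claim that
$$q_1'\cdots q_j'\le(\theta e^{-c})^{j-1}q_1\cdots q_j\qquad(j\ge2). \tag{2}$$

Let $\alpha_1\ge\dots\ge\alpha_d$ be the square roots of the eigenvalues of $T$, so that $q_j'=\alpha_j(1+\alpha_j^2)^{-1/2}$. Put $E=(1+\alpha_1^2)^{1/2}$. Since $\|\Lambda^2A\|\le\beta^2$ and $\|A\|\ge\alpha_1$, the second singular value of $A$ is at most $\min(\beta,\beta^2/\alpha_1)\le\sqrt2\beta/E$. Hence $\alpha_2\le1$ and $e^c\le2^{(d-1)/2}E$. Also
$$q_1'\cdots q_j'\le E^{-1}\beta^2(\sqrt2\beta/E)^{j-2}q_1\cdots q_j.$$
This proves (2).

Write $G^n(y,\mathrm{Id})=(g^ny,\Pi_n(y))$. Put $A_k=2^kDg^k(y)$ and $H_n(y)=\sum_{k=0}^nA_k^\top A_k$. By induction,
$$\Pi_n=A_nH_n^{-1}A_n^\top,\qquad\sum_{k<n}c\big(G^k(y,\mathrm{Id})\big)=\tfrac12\log\det H_n.$$
Let $\rho_n(y)=\theta^n(\det H_n(y))^{-1/2}$. By (2), the product $q_1\cdots q_j$ for $\Pi_n(y)$ is at most $\rho_n(y)^{j-1}$, for every $j\ge1$.

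We have $H_{n+1}(y)=\mathrm{Id}+A^\top H_n(gy)A$ and $H_n\ge\mathrm{Id}$. So $\det H_{n+1}(y)\le(1+4L^{2m})^d\det H_n(gy)$. Consequently there is $K$, independent of large $m$, with
$$\rho_{n+1}(y)\ge\theta^K\rho_n(gy),\qquad\theta^{Kn}\le\rho_n(y)\le\theta^n. \tag{3}$$

*Step 2: pressure.* Collapse the forward invariant set $\{\Pi=0\}$ to a point. Both $G$ and $c$ descend to the compact quotient $\bar Y$. We claim that the pressure of $-tc$ on $\bar Y$ is at most zero.

The collapsed point has no entropy, and $c=0$ there. Any other ergodic measure $\hat\nu$ lives on $\{\Pi\ne0\}$ and projects to an ergodic measure $\nu$ of $g$. By (2) and recurrence, $\Pi$ has rank one almost everywhere. If the unit vector $v$ spans its range, then $q_1'=q_1|Av|e^{-c}$. By recurrence again, the exponent of $v$ under $A$ is $\int c\,d\hat\nu\ge0$. The second exponent of $A$ is at most $\log\beta<0$, so
$$\int c\,d\hat\nu=\lambda(g,\nu)+\log2.$$

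The iterates of $v$ approach the first Oseledets line. By recurrence, $v$ spans that line, and so it is determined by the natural extension of $\nu$. The remaining coordinate $q_1$ evolves by monotone interval maps, which add no entropy. By the Abramov–Rokhlin formula,
$$h(G,\hat\nu)=h(g,\nu)\le t\int c\,d\hat\nu.$$
The variational principle proves the claim.

Choose $\varepsilon$ so that any two points of $Y$ that are $\varepsilon$-close in $\bar Y$ either have base points within $L^{-m}$, or both have $q_1\le L^{-m}$. By the claim, every $(n,\varepsilon)$-separated set of points $(y,\mathrm{Id})$ in $\bar Y$ satisfies
$$\sum_y(\det H_n(y))^{-t/2}\le Ce^n. \tag{4}$$

*Step 3: charts.* Fix $r$, and dilate space so that $\|g\|_r\le L^m$. Consider the points $y\in X$ for which $(y,\mathrm{Id})$ lies in a given $(n,\varepsilon)$ Bowen ball of $\bar Y$. For each $k\le n$, we cover them by the images of at most $C\kappa^k$ maps $\psi$ such that $g^k\psi$ is a chart and $\|D(g^i\psi)\|\le1$ for $0\le i\le k$. Here $\kappa=C(r,d)L^{2md/r}$. For $k=0$ we use unit cubes.

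Suppose $y=\psi(\xi)$ for such a map. If $v$ is the image of a unit vector under $D\psi(\xi)$, then $w=2^{-k}v$ satisfies $w^\top H_kw\le\sum_{i\le k}4^{i-k}<4$ and $Dg^kv=A_kw$. Hence
$$\text{the $j$-th singular value of }D(g^k\psi)(\xi)\text{ is at most }2q_j(\Pi_k(y)). \tag{5}$$

By the choice of $\varepsilon$, either $g^ky$ is within $L^{-m}$ of a point determined by the Bowen ball, or $\|D(g^k\psi)(\xi)\|\le2L^{-m}$. By (Y2), the possible points $g^ky$ lie in $C(r,d)L^{md/r}$ balls of radius $L^{-m}$. So the points $g^{k+1}y$ lie in as many unit balls. Applying (Y1) to $g^{k+1}\psi$ and each of these balls completes the induction.

*Step 4: counting.* Choose $r$ so that $L^{2d/r}<b^{-t/4}$ and $d/r<t/(2K)$. Then choose $m$ so that $e\kappa\le\theta^{-t/2}$. For $0<\rho<1$, let
$$X_n=\{y\in X:\theta^K\rho\le\rho_n(y)\le\rho\}.$$
Every $x\in X$ has a backward $g$-orbit $(x_{-n})$ in $X$. By (3), the first $n$ with $\rho_n(x_{-n})\le\rho$ has $x_{-n}\in X_n$. So the sets $g^nX_n$ cover $X$. Also $X_n$ is empty unless $\theta^n\le\rho^{1/K}$.

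By (4), $X_n$ is covered by $Ce^n\theta^{tn}\rho^{-t}$ Bowen balls. The total number of charts from Step 3 is therefore at most
$$C\rho^{-t}\sum_{\theta^n\le\rho^{1/K}}\theta^{tn/2}\le C\rho^{-t+t/(2K)}.$$

At the relevant points of each chart, (5) bounds the product of the first $j$ singular values by $2^j\rho^{j-1}$. Round each singular value up to a number $2^i\rho$ with $i\ge0$. This gives $O((1+|\log\rho|)^d)$ classes, each with $\lambda_1\cdots\lambda_j\le C\rho^{j-1}$. By (Y2), the image of each class is covered by $C\rho^{-1-d/r}$ balls of radius $\rho$. The dimension is thus at most $1+t-t/(2K)+d/r<1+t$. ∎

**Crossings cannot escape along stable leaves.** A crossing that slides away leaves behind a continuum inside a stable leaf. We now show that such continua cannot occur at every point of a horseshoe.

**Lemma 4.** *Suppose $f(X_0)=X_0$, and $f$ is area-contracting on the compact closure $X$ of $X_0$. Suppose there is $r_0>0$ such that every point of $X_0$ lies in a continuum $K\subset X$ with $\operatorname{diam}K\ge r_0$ and $\operatorname{diam}f^nK\to0$. Then $f|X$ has zero entropy.*

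*Proof.* Suppose not. Let $t\in(0,1]$ be the supremum of $h(\nu)/\lambda(\nu)$ over ergodic measures on $X$ of positive entropy. Fix such a measure, and apply Lemma 1. Order the resulting strips $R_1,\dots,R_m$ from left to right. Their widths are at least $w=e^{-(\lambda(\nu)+\delta)n}$, and $m\ge e^{(h(\nu)-\delta)n}$.

Call the leaf with future $iii\dots$ the *wall* of $R_i$. Under $f^n$, distinct walls converge to distinct fixed points. So a continuum whose iterates shrink meets at most one wall.

Choose $y_i\in X_0\cap R_i\cap\frac12B$. The continuum through $y_i$ has a subcontinuum $K_i\subset B$ through $y_i$, with diameter bounded below independently of $i$ and $n$. Since $K_i$ meets at most one wall, it lies between the walls of $R_{i-2}$ and $R_{i+2}$. Thus $R_{i+3}$ separates $K_i$ from $K_{i+6}$.

Taking every sixth continuum, we find at least a constant times $m/w$ points of $X$ that are $w/2$-separated. Letting $n\to\infty$ and then $\delta\to0$, the upper box dimension of $X$ is at least $1+h(\nu)/\lambda(\nu)$. Hence it is at least $1+t$, contradicting Lemma 3. ∎

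A **past** for $f_\mu$ is a sequence $\hat y=(y_k)_{k\le0}$ in $M$ with $f_\mu(y_{k-1})=y_k$. We regard pasts as points of the compact product space of all sequences in $M$.

**Lemma 5.** *Let $0$ and $1$ be distinct branches of time $n_0$ for $f_{\mu_0}$, whose orbit segments lie in $\operatorname{int}M$. There are $\omega\in\{0,1\}^{\mathbb Z}$, an open set $\mathcal W$ containing the coded past of $x(\omega)$, and an integer $k$ with the following property. Suppose $\mu$ is close to $\mu_0$ and $a$ begins with $\omega_0\dots\omega_{k-1}$. If a past $\hat y\in\overline{\mathcal W}$ for $f_\mu$ has $y_0\in\mathcal L_a(\mu)$, then $\hat y\in\mathcal W$ and $y_0\in\operatorname{int}B$.*

*Proof.* At $\mu_0$, let $\Omega(\omega)$ be the compact set of pasts that end on $\mathcal L_{\omega_0\omega_1\dots}$. Let $C(\omega)$ be its connected component containing the coded past of $x(\omega)$.

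Suppose that for every $\omega$, some past in $C(\omega)$ ends on $\partial B$. Extend pasts forward, and put $\pi_j(\hat y)=y_{jn_0}$ for $j\in\mathbb Z$. The set
$$X_0=\bigcup_{\omega,\,j}\pi_jC(\omega)\subset M_{\mu_0}$$
satisfies $f_{\mu_0}^{n_0}(X_0)=X_0$.

Let $\omega'$ be the $j$-th shift of $\omega$. Then $\pi_jC(\omega)\cup\pi_0C(\omega')$ is a continuum, because both parts contain $x(\omega')$. It reaches from the horseshoe to $\partial B$, so its diameter is uniformly bounded below. Its iterates shrink, because each part eventually lies in the iterates of a leaf. Lemma 4, applied to $f_{\mu_0}^{n_0}$, gives zero entropy on $\overline{X_0}$. But $X_0$ contains the horseshoe, a contradiction.

So for some $\omega$, no past in $C(\omega)$ ends on $\partial B$. In a compact metric space, a component is the intersection of its open-and-closed neighborhoods. Hence $C(\omega)$ lies in an open-and-closed subset $E$ of $\Omega(\omega)$ that contains no past ending on $\partial B$. Choose an open set $\mathcal W\supset E$ with $\overline{\mathcal W}\cap\Omega(\omega)=E$.

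If the conclusion failed, there would be counterexamples with $\mu\to\mu_0$ and $a\to\omega_0\omega_1\dots$. A limit of these would belong to $E$, and yet lie outside $\mathcal W$ or end on $\partial B$. ∎

**A loss of entropy destroys a crossing.** We now prove the Cascade Growth Theorem. Let $H=\max_Jh>0$. The set $\{h=H\}$ is closed and is not all of $J$. So it contains a parameter $\mu_0$ that is a limit of parameters with $h<H$.

Apply Lemma 1 to a measure of entropy $H$ at $\mu_0$, with $\mathcal N=\operatorname{int}M$. Fix $0<\delta<H$. Take a set $\mathcal A$ of at least $e^{(H-\delta)n_0}\ge2$ branches of time $n_0$, and call two of them $0$ and $1$.

Let $\omega$, $\mathcal W$ and $k$ be given by Lemma 5. Enlarge $k$ so that at $\mu_0$, every orbit in $M$ that follows $\omega_{-k}\dots\omega_{k-1}$ has its past in $\mathcal W$.

Choose $\mu'$ with $h(\mu')<H$, and let $J'$ be the closed interval between $\mu_0$ and $\mu'$. We take $\mu'$ so close to $\mu_0$ that Lemma 5 holds on $J'$. We also require that the branches of $\mathcal A$ persist on $J'$, with disjoint strips and with orbit segments in $\operatorname{int}M$.

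The strips of $00,01,10,11$ are ordered from left to right. Let $w$ be one of the two middle words. Let $u_-(\mu)<u_+(\mu)$ be the coordinates of the points of $\Gamma_\mu$ whose futures are the two outer words followed by zeros. Put
$$Q=\{(\mu,u):\mu\in J',\ u_-(\mu)\le u\le u_+(\mu)\}.$$
This is a topological rectangle.

Fix $0<\delta'<(H-h(\mu'))/2$, and apply Lemma 1 again at $\mu_0$, in the same box. It gives branches $E_1,\dots,E_m$ of a large time $n_1$, with $m\ge e^{(H-\delta')n_1}$. These need not persist. The words $wE_i\,\omega_{-k}\dots\omega_{-1}$ have time $n=n_1+(k+2)n_0$. Define
$$\sigma_\mu(u)=f_\mu^n(u,\gamma_\mu(u)).$$
Let $\hat\sigma_\mu(u)$ be the backward orbit of this point that passes through $(u,\gamma_\mu(u))$ and then follows the branch $0$.

By Lemma 2, we can choose sequences $a^+$ and $a^-$ whose leaves are transverse to $\sigma_{\mu_0}$. We take them not eventually constant, and beginning with $\omega_0\dots\omega_{k-1}0$ and $\omega_0\dots\omega_{k-1}1$ respectively. At $\mu'$ their leaves are at least $\varepsilon_0$ apart, where $\varepsilon_0>0$ is independent of $n$. Let
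$$Z^\pm=\{(\mu,u)\in Q:\ \hat\sigma_\mu(u)\text{ is a past in }\mathcal W,\ \ \sigma_\mu(u)\in\mathcal L_{a^\pm}(\mu)\}.$$

These sets are disjoint. By Lemma 5 they are compact, and $\sigma_\mu(u)\in\operatorname{int}B$ on them. The corresponding orbits lie in $M_\mu\subset\operatorname{int}M$. Hence in a neighborhood of itself, $Z^\pm$ is exactly the zero set of
$$\Phi^\pm(\mu,u)=\sigma_\mu^u(u)-\ell_{a^\pm,\mu}\big(\sigma_\mu^s(u)\big).$$
Neither set meets the sides $u=u_\pm(\mu)$. Indeed, orbits starting there converge under $f_\mu^{n_0}$, while orbits on the two leaves do not.

At $\mu_0$, the $m$ words give disjoint intervals of $u$, each containing a point of $Z^+$ and a point of $Z^-$. Choose $u_1<\dots<u_m$ that belong alternately to the two sets.

Suppose that the component of each $(\mu_0,u_i)$ in its set contains a point $(\mu',v_i)$. Disjoint continua joining opposite sides of a rectangle meet those sides in the same order, so $v_1<\dots<v_m$. The points $\sigma_{\mu'}(v_i)$ and $\sigma_{\mu'}(v_{i+1})$ are at least $\varepsilon_0$ apart. Hence each interval supplied by (Y3) for $\Gamma_{\mu'}$ and $M_{\mu'}$ contains at most one $v_i$. This gives
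$$e^{(H-\delta')n_1}\le m\le e^{(h(\mu')+\delta')n},$$
which is false for large $n_1$.

Fix such an $n_1$. Some component of $Z^+$ or $Z^-$ then meets $\mu_0$ and misses $\mu'$. It lies in a compact, relatively open subset $Z$ that also misses $\mu'$. Write $a$ and $\Phi$ for the corresponding sequence and function.

**A destroyed crossing produces cascades.** We localize the argument of Yorke and Alligood [2] near $Z$. Choose a small relatively open neighborhood $O$ of $Z$ in $Q$, with the following properties:

- $\overline O$ misses $\mu'$ and the sides $u=u_\pm(\mu)$.
- On $\overline O$, the orbit segments defining $\sigma$ lie in $\operatorname{int}M$ and end in $\operatorname{int}B$.
- The zero set of $\Phi$ in $\overline O$ is $Z$.

At $\mu_0$ the zeros are nondegenerate and finite in number, and there is at least one. The degree of $\Phi(\mu,\cdot)$ on the slices of $O$ is constant, and it vanishes at $\mu'$. So both signs of $\partial_u\Phi$ occur among the zeros at $\mu_0$.

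Fix a large $l$. For $v,v'\in\mathcal A^j$, put
$$W=a_0\dots a_{l-1}\ v\ 0^l\ v'\ 0^l,\qquad N=n+(3l+2j)n_0.$$
All estimates below are uniform in $j$, $v$ and $v'$. Let $\mathcal P_W$ be the set of periodic points $(\mu,y)$ such that, for every $i\ge0$:

- the point $f_\mu^{iN}(y)=(u_i,s_i)$ lies in $B$, with $(\mu,u_i)\in\overline O$;
- its image under $f_\mu^n$ lies in the strip of $W$.

*Paths cannot leave $\mathcal P_W$.* By periodicity, each $(u_i,s_i)$ is an image of the strip of $W$. It is therefore close to $\Gamma_\mu$, and its $n$-th iterate is close to $\mathcal L_a$. So $\Phi(\mu,u_i)$ is uniformly small when $l$ is large, and $(\mu,u_i)$ is near $Z$.

It follows that $(\mu,u_i)\in O$, that $(u_i,s_i)\in\operatorname{int}B$, and that the $n$-th iterate is interior to the strip of $W$. The whole orbit lies in $\operatorname{int}M$. Thus the closed conditions defining $\mathcal P_W$ imply open ones. Periods are locally bounded along a path of regular orbits, so only finitely many conditions matter locally. A path that starts in $\mathcal P_W$ therefore stays there as long as $\mu\in J'$. In particular, it cannot reach $\mu'$.

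*At $\mu_0$, every orbit in $\mathcal P_W$ is a saddle with one unstable direction.* Consider the cone $|ds-\gamma'(u)du|\le\eta|du|$ at $(u_i,s_i)$, with $\eta$ small and fixed. The map $Df^n$ sends a vector in this cone to $(d\tilde u,d\tilde s)$. The branch $W$ then sends it to $(du',ds')$, where
$$\partial_{u'}U_W\,du'=d\tilde u-\partial_sU_W\,d\tilde s,\qquad ds'=\partial_{u'}S_W\,du'+\partial_sS_W\,d\tilde s.$$
The right side of the first equation is close to $\partial_u\Phi\,du$, and $\partial_u\Phi$ is bounded away from zero. Also $|\partial_{u'}U_W|\le4^{-l}$ and $S_W$ is $C^1$-close to $\gamma$. So for large $l$, the cone is invariant and expanded.

The orbit therefore has an eigenvalue outside the unit circle. By area contraction, all its other eigenvalues are inside.

*At $\mu_0$, the set $\mathcal P_W$ contains a regular orbit of period dividing $N$.* Choose a zero $u_*$ at which $\partial_u\Phi$ has the sign of $\partial_{u'}U_W$. Consider the equations
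$$(\tilde u,\tilde s)=f^n(u,s),\qquad\tilde u=U_W(u,\tilde s),\qquad s=S_W(u,\tilde s).$$
As $l\to\infty$, the last two converge in $C^1$ to $\tilde u=\ell_a(\tilde s)$ and $s=\gamma(u)$. The limiting system has a nondegenerate solution at $y_*=(u_*,\gamma(u_*))$. So $\mathcal P_W$ contains a fixed point $y$ of $f^N$ near $y_*$. By the choice of sign, the expanding eigenvalue of $Df^N(y)$ is positive.

If $N$ is even, time $N/2$ is within $n/2$ of the center of the middle block $0^l$. So $f^{N/2}(y)$ is near the orbit of $p$. The point $y_*$ is not on that orbit, because $f^n(y_*)\in\mathcal L_a$. Hence $f^{N/2}(y)\ne y$ for large $l$. Thus $N$ is an odd multiple of the period of $y$. The expanding eigenvalue of the orbit is positive, and the orbit is regular.

Follow the path of regular orbits from $(\mu_0,y)$ into $J'$. It cannot reach $\mu'$. It cannot return to $\mu_0$, because both of its ends would then have unstable dimension one. Therefore it is a cascade. Cascades obtained from different initial orbits are disjoint, since each is a whole component over $J'$ with a single endpoint.

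Different pairs $(v,v')$ have disjoint strips, so they give different points $y$. An orbit contains at most $N$ of these points. Hence
$$\mathrm{Casc}(N)\ge\frac{|\mathcal A|^{2j}}N,\qquad N=n+(3l+2j)n_0,\quad j\ge1.$$
Since $\mathrm{Casc}$ is nondecreasing, its lower exponential growth rate is at least $n_0^{-1}\log|\mathcal A|\ge H-\delta$. Now let $\delta\to0$.

Finally, each period of one of these cascades is doubled somewhere along it. At that bifurcation one eigenvalue equals $-1$, and area contraction puts all the others inside the unit circle. The adjacent regular orbits of the undoubled period are therefore attracting. This proves the Cascade Growth Theorem. ∎

**No chaos means zero entropy.** It remains to deduce the Route to Chaos Theorem in Every Dimension. Suppose $h(\mu)>0$, and take two branches $0$ and $1$ from Lemma 1. The word $110^{2l}$, of time $N$, has a fixed point $y_l$. Its expanding eigenvalue is positive, because each branch occurs an even number of times.

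As $l\to\infty$, the points $y_l$ converge to a nonperiodic homoclinic point, while $f^{N/2}(y_l)\to p$. As above, $y_l$ is regular for large $l$. The periods of these points tend to infinity, so there are infinitely many regular orbits.

No chaos at $\mu_1$ therefore implies $h(\mu_1)=0$, and the Cascade Growth Theorem applies on $[\mu_1,\mu_2]$.

Suppose there is also no chaos at $\mu_3$. Only finitely many components of regular orbits over $[\mu_1,\mu_3]$ reach an endpoint of that interval. Each component contains at most two disjoint cascades. So infinitely many components contain a cascade and reach neither endpoint. Each of them is an open arc in a compact region, and both of its ends are cascades. ∎
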